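# Polaron effective mass from stratified Monte Carlo with a proven running time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Monte Carlo algorithm is constructed that returns the effective mass of the Holstein polaron on an infinite lattice to a prescribed relative error, with a proven bound on its cost. Partial electron trajectories are sorted by a rounded record of the lattice deformation they leave behind, and are resampled within each class. The mass can be exponentially large in the Huang–Rhys factor $\alpha$. For all parameters the cost is exponential only in $\sqrt\alpha$, up to logarithms, and is polynomial in the inverse spectral gap. For small polarons the gap is bounded from below and the cost becomes quasi-polynomial, however slow the phonons are. At any fixed ratio of hopping to phonon frequency the algorithm is a fully polynomial approximation scheme for all couplings. The results are analytical, and no simulations are reported.

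PACS numbers: 63.20.Kr, 71.38.+i

---

The effective mass determines whether a polaron can move through a crystal. In the Holstein model [1] at strong coupling this motion is a tunnelling process. The mass grows roughly as $e^{\alpha}$, where $\alpha$ is the polaron shift in units of the phonon energy [2]. The inverse mass is then exponentially small, and a useful calculation must control its relative error.

Path-integral simulations of the model go back to De Raedt and Lagendijk [3], who used Feynman's elimination of the phonons [4]. Kornilovitch and Pike [5] obtained the mass from trajectories with twisted boundary conditions in imaginary time, and noted that long runs were needed. Later versions removed the time step and the energy estimator [6]. All these estimators draw their signal from trajectories whose ends differ. In the equilibrium ensemble the fraction of such trajectories is at most proportional to the inverse mass, so direct sampling is exponentially expensive at strong coupling. Diagrammatic Monte Carlo [7] and variational diagonalization [8] give very accurate masses in practice. To our knowledge, none of these methods has a proven running time for a given relative error. The rigorous ground-energy algorithms for quantum impurities [9] concern fermionic baths and additive errors.

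The present work supplies such a guarantee. Put $\hbar\omega=1$ and consider one electron on $\mathbb Z^d$ with

$$H=-t\sum_{y,e}c^\dagger_{y+e}c_y+N-g\sum_y c_y^\dagger c_y\,\xi_y,\qquad N=\sum_y a_y^\dagger a_y,\quad \xi_y=a_y+a_y^\dagger. \tag{1}$$

Here $e$ runs over the $2d$ unit vectors, $t>0$ and $\alpha=g^2$. In the frame of the electron, at quasi-momentum $P$,

$$H(P)=N-g\xi_0-t\sum_e e^{iP\cdot e}T_e,$$

where $T_r$ shifts the phonons by $-r$. Let $E(P)$ be the bottom of its spectrum, $E_0=E(0)$, and $E''=\partial^2E/\partial P_1^2$ at $P=0$. The mass is given by $m_0/m^*=E''/2t$. Let $\Delta\le1$ be a lower bound on the gap of $H(0)$ above $E_0$, and put $Q=2+\alpha+t+1/t$.

To *compute* a number will mean to return it within a factor $1\pm\varepsilon$, where $\varepsilon<1/2$, with probability at least $3/4$. Cost counts operations on real numbers. The constants $C$ and $O(\cdot)$ depend only on $d$. We prove three statements.

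(i) *For all $\alpha$ and $t$, the mean-square displacement in the twisted ensemble of any length $\beta\ge1$ can be computed at cost*

$$X^{O(1)}\exp O\big(\sqrt{\alpha\ln X}\,\big),\qquad X=Q\beta/\varepsilon. \tag{2}$$

*The zero-temperature mass can be computed at the same cost, with $\beta=O(\Delta^{-1}[\alpha+\ln(Q/\varepsilon\Delta)])$.*

(ii) *There is a constant $C_d$ such that for $\alpha\ge C_d(1+t)$ the mass can be computed, with no assumption on the gap, at cost*

$$(Q/\varepsilon)^{O(\nu^d)},\qquad \nu=1+\frac{\ln\alpha}{\ln(\alpha/t)}. \tag{3}$$

*This is quasi-polynomial throughout the region. It is polynomial when $t\le\alpha^{1-\eta}$ for a fixed $\eta>0$.*

(iii) *For each fixed $t$, the mass can be computed for all $\alpha$ at a cost polynomial in $\alpha$ and $1/\varepsilon$.*

We begin with the path integral. The off-diagonal elements of $H(0)$ in the occupation basis are non-positive. Hence $E(P)\ge E_0$, and $E_0$ is also the bottom of the spectrum of $H$. Comparison with a polaron frozen on one site gives $-\alpha-2dt\le E_0\le-\alpha$.

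A trajectory $x_s$, $0\le s\le u$, starts at $0$, makes $n$ hops and ends at $r$. The measure $d\mu$ sums over sequences of hops and integrates over their ordered times, with a factor $t^n$. Expanding in $t$ and solving the driven oscillators gives

$$e^{-uH(P)}=\int d\mu\,e^{iP\cdot r}\,\mathcal O(x),\qquad \mathcal O(x)=e^{S}\,T_r\,e^{ga^\dagger(p)}e^{-uN}e^{ga(q)}, \tag{4}$$

where $a(q)=\sum_yq(y)a_y$ and

$$S=\alpha\iint_{0<s<s'<u}e^{-(s'-s)}\delta_{x_s,x_{s'}},\qquad p(y)=\int_0^u e^{-(u-s)}\delta_{x_s,y}\,ds,\qquad q(y)=\int_0^u e^{-s}\delta_{x_s,y}\,ds .$$

The *memories* $p$ and $q$ are non-negative, and each sums to $1-e^{-u}$. For $0<\theta<1$, the operator $e^{ga^\dagger(p)}\theta^Ne^{ga(p)}$ is a multiple of a displaced $\theta^N$. This gives

$$\big\|e^{ga^\dagger(p)}\theta^{N/2}\big\|^2=\exp\frac{\alpha\|p\|_2^2}{1-\theta}. \tag{5}$$

For the twisted ensemble of Refs. [5,6], take $u=\beta$ and extend the trajectory to all times by $x_{s+\beta}=x_s+r$. Its action is

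$$A=\alpha\int_0^\beta\! ds\int_s^\infty\! ds'\,e^{-(s'-s)}\delta_{x_s,x_{s'}}=S+\alpha\sum_{j\ge1}e^{-(j-1)\beta}\sum_y p(y)\,q(y-jr). \tag{6}$$

Write $Z_\beta[F]=\int d\mu\,Fe^A$ and $\langle F\rangle=Z_\beta[F]/Z_\beta[1]$. Three elementary facts will be used.

- The pairs of times that straddle any given instant contribute at most $\alpha$. In particular, $S\le A\le S+\alpha$.
- $A\le\alpha\beta$, with equality for the trajectory at rest. Hence $Z_\beta[1]\ge e^{\alpha\beta}$.
- Moving a hop by a time $u$ changes $A$ by at most $2\alpha u$.

Relative errors require a lower bound on the signal. We adapt the point-process argument used for continuum polarons [10]. Expand $e^A$ in phonon lines $(s,s')$. Given the trajectory, the lines form a Poisson process, and the mean number covering a given time (modulo $\beta$) is at most $\alpha$. Each time is therefore uncovered with probability at least $e^{-\alpha}$. Given the lines, the hops at uncovered times enter no constraint. They are independent of the other hops, have mean zero, and add variance $2t$ per unit time to $r_1$. Thus

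$$\langle r_1^2\rangle\ge 2t\beta e^{-\alpha}. \tag{7}$$

Next we relate $\langle r_1^2\rangle$ to the mass, with an explicit error. Take $P=(z,0,\dots,0)$ with complex $|z|\le1$, so that $\|H(z)-H(0)\|\le4t|z|$. Define $K$ by replacing $e^{-uN}$ in (4) with the projector on the vacuum $\Omega$. For $u\ge1$, Eq. (5) with $\theta=1/2$ and the norms of coherent states give

$$\|e^{-uH(z)}-K\|\le2e^{2\alpha-u}I,\qquad \|K\|_1\le e^\alpha I, \tag{8}$$

where $\|\cdot\|_1$ is the trace norm and

$$I=\int d\mu\,|e^{izr_1}|e^S=\langle\Omega|e^{-uH(i\,{\rm Im}\,z)}|\Omega\rangle\le e^{-uE_0+4t|z|u}.$$

At $z=0$ and $u\to\infty$, Eq. (8) shows that the essential spectrum starts no lower than $E_0+1$. The eigenvalue $E_0$ is simple by the Perron–Frobenius theorem. So the gap is always positive, as is known [11].

Now let $u=\beta/2$ and $|z|\le1/(1+t\beta)$, with $\beta\ge16/\Delta$ and $2\alpha e^{-\beta/2}\le1$. The perturbation has norm at most $4/\beta\le\Delta/4$. Integrate the resolvent along contours at distance $\Delta/2$ from $E_0$ and from $[E_0+\Delta,\infty)$. Together with (8), this gives

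$$e^{uE_0}K=e^{-u(E(z)-E_0)}\Pi+R,\qquad \|R\|\le Ce^{2\alpha-\beta\Delta/4},\quad\|R\|_1\le Ce^\alpha .$$

Here $\Pi$ is the rank-one spectral projector, and $\|\Pi\|\le2$. Square this relation, take the trace, and use $|{\rm Tr}\,R^2|\le\|R\|\,\|R\|_1$.

By the overlap formula for coherent states, ${\rm Tr}\,K^2$ is the path integral $Z_\beta[e^{izr_1}]$ with the pairs separated by a whole half-period omitted from $A$. These pairs contribute at most $2\alpha e^{-\beta/2}$ to the action. Restoring them changes the integral by at most $C\alpha e^{-\beta/2}e^{2\alpha}I^2$. Therefore

$$\Big|e^{\beta E_0}Z_\beta[e^{izr_1}]-e^{-\beta(E(z)-E_0)}\Big|\le Ce^{3\alpha-\beta\Delta/4}.$$

By reflection symmetry $E'(0)=0$. Cauchy's estimate for the second derivative costs a factor $2(1+t\beta)^2$, and (7) converts the error into a relative one. Thus, *for every $\beta\ge\beta_0=C\Delta^{-1}[\alpha+\ln(Q/\varepsilon\Delta)]$,*

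$$e^{\beta E_0}Z_\beta[1]=1\pm\frac{\varepsilon}{10},\qquad e^{\beta E_0}Z_\beta[r_1^2]=\Big(1\pm\frac{\varepsilon}{10}\Big)\beta E'' . \tag{9}$$

It remains to compute the two positive integrals $Z_\beta[F]$, with $F=1$ and $F=r_1^2$.

Call a set of trajectories *negligible* if it carries at most a fraction $X^{-10}$ of each integral. Trajectories with $n$ hops have total weight at most $e^{\alpha\beta}(2dt\beta)^n/n!$. By (7), those with more than

$$J=\lceil C(t\beta+\alpha+\ln X)\rceil$$

hops are negligible.

We restrict the hops to distinct multiples of a time step $\delta$, each with weight $t\delta$. To bound the error, fix a sequence of $n\le J$ hops. Consider the ordered hop times $\tau_j$ that lie in distinct cells of the grid. Rounding them down changes $A$ by at most $2\alpha n\delta$.

The map $\tau_j\mapsto(1-n\delta/\beta)\tau_j+(j-1)\delta$ sends the whole simplex of ordered times into this region. Its Jacobian is at least $1-n^2\delta/\beta$, and it changes $A$ by at most $2\alpha n^2\delta$. The relative error is therefore $O((1+\alpha)J^2\delta)$ for each sequence separately. A number of steps $\beta/\delta=X^{O(1)}$ makes it smaller than $X^{-10}$. The bound on trajectories with more than $J$ hops holds on the grid as well.

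The algorithm evolves a population of walkers, each consisting of a partial trajectory and a weight $v$. It starts with one walker of unit weight at the origin. It has integer parameters $k$ and $M$, and each time step has three parts.

1. Replace every walker by its $2d+1$ continuations. Multiply $v$ by $t\delta$ if there is a hop, and in all cases by the exponential of the increase in $S$.
2. Discard the walkers that have made more than $J$ hops. Give each remaining walker the label $(x_\tau,\lfloor kp\rfloor,\lfloor kq\rfloor)$. Here $p,q$ are its memories at the current time $\tau$, and the rounding is site by site.
3. For each occupied label, draw $M$ walkers independently with probabilities proportional to $v$. Share the total weight of that label equally among the $M$ copies.

At time $\beta$ the output is $\sum vFe^{A-S}$. Part 3 is the weighted-ensemble resampling of Huber and Kim [12], whose variance has been studied with martingales by Aristoff [13]. The new ingredient is the label. It keeps only the large entries of the memories, in the spirit of frequent-item summaries of data streams [14].

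Let $h$ be the expected contribution of a walker of unit weight to the output if none of its descendants were discarded. This is a sum over all continuations of the walker. Take two walkers with the same label and give them the same continuation. They have the same $F$, and their memories differ by less than $1/k$ at every site.

The interaction of the past with the continuation is $\alpha\sum_yp(y)q'(y)$, where $q'$ is the initial memory of the continuation and sums to at most one. It therefore differs by at most $\alpha/k$. In the last term of (6), each sum over $y$ differs by at most $2/k$. Since $\beta\ge1$, the total difference in the remaining action is at most $5\alpha/k$. Hence *within one label, $h$ varies by a factor of at most $\Lambda=e^{5\alpha/k}$.* Over all walkers, by contrast, its variation can be exponential in $\alpha$.

Put $Y=\sum vh$. Its initial value $Y_0$ is the grid approximation to $Z_\beta[F]$, and its final value $Y_f$ is the output. Part 1 leaves $Y$ unchanged, and part 2 can only decrease it. Part 3 preserves its conditional mean.

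Suppose a label contributes $Y_b$ to $Y$. Under the resampling distribution the mean of $h^2$ is at most $\Lambda$ times the squared mean of $h$. Resampling therefore adds variance at most $\Lambda Y_b^2/M$. The labels are resampled independently and $\sum_b Y_b^2\le Y^2$, so

$$\mathbb E\,Y_f^2\le(1+\Lambda/M)^{\beta/\delta}\,Y_0^2.$$

Resampling is unbiased for every function of the trajectory. Hence $\mathbb E\,Y_f=(1-\kappa)Y_0$, where $\kappa$ is the fraction of $Y_0$ carried by the excluded trajectories. Consequently

$$\frac{\mathbb E\,(Y_f-Y_0)^2}{Y_0^2}\le e^{\Lambda\beta/M\delta}-1+2\kappa. \tag{10}$$

Choose $M=\lceil C\Lambda\beta/\delta\varepsilon^2\rceil$. By Chebyshev's inequality, each integral is obtained within $1\pm\varepsilon/10$ with probability at least $7/8$. The proof is unchanged if part 2 also removes any other negligible set of trajectories. The cost is

$$X^{O(1)}\,e^{5\alpha/k}\times(\text{number of labels}). \tag{11}$$

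Each rounded memory is a multiset of at most $k$ sites, chosen from at most $(2J+1)^d$. So there are $X^{O(k)}$ labels. Taking $k=1+\lfloor\sqrt{\alpha/\ln X}\rfloor$ gives (2), and with (9) this *proves statement (i)*.

We now turn to small polarons. From here on $\alpha\ge C_d(1+t)$, so that $\alpha$ is large and $\gamma=t/\alpha$ is small. The first task is to bound the gap. Since $t$ may be much larger than one, the hopping is not a small perturbation on the scale of the gap. We therefore pin the deformation at the origin and expand about a classical solution.

Represent phonon states as functions of the independent standard Gaussian variables $\xi_y$. The quadratic form of $N$ is then the mean of $\sum_y|\partial_yf|^2$. Let $|\cdot|$ denote lattice distance. For an electron at $x$, define

$$\vartheta_z(x,\xi)^2=\frac{e^{-|z-x|/\alpha+\xi_z/2}}{\sum_y e^{-|y-x|/\alpha+\xi_y/2}},\qquad W(x,\xi)=g\,(\xi_x-\xi_0-g/10)_+ .$$

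Map a state $f$ of $H(0)$ to the laboratory-frame state $(Uf)(x,\xi)=\vartheta_0(x,\xi)f(\xi_{x+\cdot})$. Since $\sum_z\vartheta_z^2=1$, the map $U$ is an isometry. The standard localization formula leaves three errors in $U^\dagger(H+W)U-H(0)$.

- The phonon error is $\sum_{z,y}|\partial_y\vartheta_z|^2=\frac1{16}(1-\sum_z\vartheta_z^4)\le\frac1{16}$.
- The hopping error is at most $2dt/\alpha$, because $\vartheta_z(x+e,\xi)\ge e^{-1/\alpha}\vartheta_z(x,\xi)$.
- The term $W$ contributes at most $C\alpha^dg\,e^{-g/20}$, because $\vartheta_z(0,\xi)^2\le e^{-|z|/\alpha+(\xi_z-\xi_0)/2}$.

For large $C_d$ their sum is below $1/8$. Writing $E_1$ for the second min–max value, we obtain

$$E_1(H(0))\ge E_1(H+W)-1/8. \tag{12}$$

The implicit function theorem at $\gamma=0$, as in the anticontinuum limit of Ref. [15], gives a real normalized $\chi=\delta_0+O(\gamma)$ in $\ell^2$ that solves

$$\mathsf h\chi=\epsilon_0\chi,\qquad \mathsf h=-t\sum_{y,e}c^\dagger_{y+e}c_y-2\alpha\rho,\qquad\rho=\chi^2.$$

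Here $1-\rho_0=O(\gamma^2)$, and $\mathsf h-\epsilon_0\ge(2-O(\gamma))\alpha$ on the complement of $\chi$. Displace the oscillators, putting $\tilde a_y=a_y-g\rho_y$. With $\tilde N$ and $\tilde\xi$ defined accordingly,

$$H=\mathcal E+(\mathsf h-\epsilon_0)+\tilde N-g\zeta_x,\qquad\zeta_x=(\delta_x-\rho)\cdot\tilde\xi .$$

The constant $\mathcal E=\epsilon_0+\alpha\|\rho\|_2^2$ is the energy of a product state, so $E_0\le\mathcal E$.

Write a state as $\Phi=\chi f+\Phi'$, with $\Phi'$ orthogonal to $\chi$ in the electron variable. Put $\mathcal N=\langle f|\tilde N+1|f\rangle$. We have $\sum_x\rho_x\zeta_x=0$ and $\sum_x\rho_x\|\delta_x-\rho\|_2^2=O(\gamma^2)$. The coupling therefore vanishes on $\chi f$, and its cross term obeys

$$2g\,|\langle\Phi'|\zeta_x|\chi f\rangle|\le\frac{\alpha}{100}\|\Phi'\|^2+O(\gamma^2)\mathcal N .$$

Since $W\ge0$,

$$\langle\Phi|W|\Phi\rangle\ge\tfrac12\langle\Phi'|W|\Phi'\rangle-\langle\chi f|W|\chi f\rangle.$$

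The last term is $O(\gamma^2)\mathcal N$. Indeed, $W$ vanishes at $x=0$, and elsewhere $W\le g(\tilde\xi_x-\tilde\xi_0-g)_+\le(\tilde\xi_x-\tilde\xi_0)^2/4$.

For $x\ne0$ we also have $W/2\ge\frac g2(\tilde\xi_x-\tilde\xi_0)-1.05\alpha$. Completing the square gives

$$\tilde N-g\zeta_x+W/2\ge-\alpha\big\|\tfrac12(\delta_x-\delta_0)+\delta_0-\rho\big\|_2^2-1.05\alpha\ge-(1.55+O(\gamma^2))\alpha .$$

For $x=0$ the left side is at least $-O(\gamma^4)\alpha$. Altogether,

$$\langle\Phi|H+W-\mathcal E|\Phi\rangle\ge\langle f|\tilde N|f\rangle-O(\gamma^2)\mathcal N+0.4\alpha\|\Phi'\|^2 .$$

If $f$ is orthogonal to the displaced vacuum, the right side is at least $(1-O(\gamma^2))\|\Phi\|^2$. This condition has codimension one. With (12), *the gap of $H(0)$ is at least $1/2$.*

Accordingly, set $\Delta=1/2$ and $\beta=2\lceil\beta_0\rceil$. If $\alpha\le C_1\ln X$ for a constant $C_1$, the cost (2) is already polynomial. We may thus assume $\alpha>C_1\ln X$ with $C_1$ large. Then $\alpha\le\beta=O(\alpha)$ and $J\le\alpha\beta$.

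We will reduce the number of labels by showing that trajectories visit few sites. This has to hold even among the exponentially rare trajectories that tunnel.

For integer $j$, call the block of time $[j,j+2]$ *good* if one site, its *well*, is occupied there for longer than $1.9$. Otherwise call it bad. In a bad block, the pairs $s<s'$ with $x_s\ne x_{s'}$ have measure at least $0.1$. Its action $S$ is thus at most $\alpha(1+e^{-2})-\alpha/80$. Equation (5) with $\theta=e^{-2}$ then gives $\|\mathcal O(x)\|\le e^{2\alpha-\alpha/80}$.

The total $\mu$-measure of a block is $e^{4dt}$, and $E_0\le-\alpha$. The integral (4) at $P=0$, restricted to bad blocks and multiplied by $e^{2E_0}$, therefore has norm at most $e^{4dt-\alpha/80}$.

If a period contains more than $1600$ bad blocks, then $800$ of them are disjoint and lie in $[0,\beta]$. Use $A\le S+\alpha$ and write the integral as a vacuum expectation value of a product of operators. Each unrestricted stretch contributes an operator $e^{-u(H(0)-E_0)}$ of norm one. The weight of these trajectories, multiplied by $e^{\beta E_0}$, is at most

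$$e^\alpha\beta^{800}e^{800(4dt-\alpha/80)}\le e^{-4\alpha}.$$

By (7), (9) and $r_1^2\le J^2$, they are negligible. Here and below, trajectories with more than $J$ hops have been removed.

It is convenient to choose the origin of time away from the bad blocks. Put $L=\lceil\ln2\alpha\rceil$ and

$$V(s)=\alpha\int_{-\infty}^\infty e^{-|s-s'|}\delta_{x_s,x_{s'}}\,ds'.$$

Call a trajectory *tame* if $x_L=0$, $x_{\beta-L}=r$, and there is a set $D\ni0,r$ of at most $3\cdot10^4$ sites with the following property. Let $D(s)$ equal $\{0\}$ on $[0,L]$, $\{r\}$ on $[\beta-L,\beta]$, and $D$ in between. Then the times with $x_s\notin D(s)$ have total length at most $\beta/2$, and $V(s)\le\alpha/2$ at all of them.

The shift $x_s\mapsto x_{s+\sigma}-x_\sigma$ preserves the measure, $A$, $n$ and $r$. Take a trajectory with at most $1600$ bad blocks per period. Choose $\sigma$ so that all blocks within $L+6$ of it are good, and so that the electron is at their common well at the times $\sigma$ and $\sigma\pm L$. These conditions exclude a length of at most $0.3\beta+O(L)\le\beta/2$ from each period.

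The shifted trajectory is tame. To see this, let $D$ consist of the sites occupied for more than $1/10$ of some unit interval $[j,j+1]$ that meets $[\sigma-4,\sigma+\beta+4]$. Each interval has at most nine such sites, and new ones appear only at bad blocks. So $|D|\le9\cdot3201$. The time spent outside $D(s)$ is at most $\beta/10+O(1)$, and at those times

$$\frac{V(s)}\alpha\le\frac1{10}\Big(1+\frac2{1-e^{-1}}\Big)+2e^{-4}<\frac12 .$$

Any period is covered by two shifted periods. Hence, apart from a negligible set, the weight of trajectories visiting more than $2m$ sites is at most twice the weight of tame trajectories visiting more than $m$ sites.

We bound the latter by removing long excursions. Fix a choice of $D$ for each tame trajectory, and put

$$w_0=8+\big\lceil6\ln(4J)/\ln(1/\gamma)\big\rceil=O(\nu).$$

The intervals $(w/8,2w]$, with $w=16^jw_0$ and $0\le j\le|D|^2$, are disjoint. One of them contains no distance between points of $D$. For this $w=O(\nu)$, the set $D$ splits into clusters of diameter at most $w/8$, separated by more than $2w$.

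An *excursion* is a maximal time interval with $x_s\notin D(s)$, together with its first and last hops. It is *long* if it has more than $w$ hops. Between long excursions the electron stays within $w$ of a single cluster, and these neighbourhoods are disjoint.

Assign to each cluster a translation that takes one of its points to $0$. For the cluster of $0$, use the identity. If $r$ lies in another cluster, use for it the translation that takes $r$ to the unit vector $e_1$.

Now construct a trajectory $x'$. Delete the long excursions, and translate each remaining piece with its cluster. Replace the $i$th long excursion, which had $n_i$ hops, by a shortest connecting path. If the two ends coincide, use one hop out and one back. The connector has $\ell_i\le w/4+2\le n_i/2$ hops. Draw each of its $\ell_i-1$ holding times uniformly from $[0,1/\alpha]$.

Let $u_-$ be the deleted time and $u_+$ the inserted time. The new period $\beta'=\beta-u_-+u_+$ lies in $[\beta/2,2\beta]$. By construction, *if $r\ne0$ then the new displacement is also nonzero.* Moreover,

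$$A(x)\le A(x')+\tfrac12\alpha u_-+\alpha u_++1. \tag{13}$$

To prove (13), consider the pairs of times in turn.

- Pairs containing a deleted time contribute at most the integral of $V$ over the deleted times, which is at most $\alpha u_-/2$.
- Retained times in one period that had equal positions belong to the same cluster, so their positions remain equal.
- Across the end of the period, equal positions remain equal if both times are within $L$ of that end. This is because the retained pieces there belong to the clusters of $r$ and $0$. The other pairs across the end contribute at most $2\alpha e^{-L}\le1$.
- Deleting time only increases the kernel. Inserting time $u_+$ lowers the action by at most $\alpha u_+$, since the pairs straddling an instant contribute at most $\alpha$.

As $E_0+\alpha/2\le-\alpha/2$ and $\alpha-E_0\le3\alpha$, Eq. (13) implies

$$e^{\beta E_0+A(x)}\le e^{1+\beta'E_0+A(x')}\,e^{-\alpha u_-/2}\prod_ie^{3\ell_i}.$$

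The original trajectory can be recovered from $x'$, the positions and lengths of the connectors, and the deleted hops and holding times. Use holding times as integration variables, and eliminate the first deleted one by the constraint that the total is $\beta$. All holding times of $x'$ are then free. Integrating over them is an integration over $\beta'$ and over trajectories of that period.

Each remaining deleted holding time integrates to at most $2/\alpha$. We assign the same factor to the eliminated one, at the price of an overall factor $\alpha$. Averaging over the times of a connector supplies the density $\alpha^{\ell_i-1}$. Its position has at most $J$ values. An excursion of $n$ hops thus costs at most

$$J\sum_{\ell\le n/2}(2d)^n\,t^{n-\ell}\Big(\frac2\alpha\Big)^{n-1}\alpha^{\ell-1}e^{3\ell}\le J\big(8de^{3/2}\gamma^{1/2}\big)^n\le J\gamma^{n/3},$$

provided $\gamma\le(36d)^{-6}$. The choice of $w_0$ gives $\sum_{n>w_0}J\gamma^{n/6}\le1/2$.

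Let $\mathcal G$ be the set of tame trajectories with $\sum_in_i\ge G$, where $G\ge1$. Summing over the number and lengths of their long excursions yields

$$e^{\beta E_0}Z_\beta[1_{\mathcal G}F_0]\le C\alpha\,\gamma^{G/6}\int_{\beta/2}^{2\beta}e^{\beta'E_0}Z_{\beta'}[F_0]\,d\beta' \tag{14}$$

for both $F_0=1$ and $F_0=1_{r\ne0}$. In the second case the right side still contains only tunnelling trajectories, so the estimate is a relative one.

Use $r_1^2\le J^21_{r\neq0}$ on the left of (14), $Z_{\beta'}[1_{r\ne0}]\le dZ_{\beta'}[r_1^2]$ on the right, and then (9). The set $\mathcal G$ carries at most a fraction $C\alpha\beta J^2\gamma^{G/6}$ of either integral. It is negligible for $G=\lceil C\ln X/\ln(1/\gamma)\rceil$. A tame trajectory outside $\mathcal G$ visits at most

$$m=|D|(2w+1)^d+G=O\Big(\nu^d+\frac{\ln X}{\ln(1/\gamma)}\Big)$$

sites, where $|D|$ and $w$ are replaced by their upper bounds. Thus *trajectories that visit more than $2m$ sites are negligible, even for the exponentially small integral $Z_\beta[r_1^2]$.* The same holds on the time grid, because the discretization error was bounded for each sequence of hops. The finitely many negligible sets add up to a fraction $O(X^{-10})$, which suffices in (10).

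We may now discard, in part 2 of the algorithm, every walker that has visited more than $2m$ sites. Take $k=\lceil\alpha\rceil$, so that $\Lambda\le e^5$. Each rounded memory has at most $2m$ nonzero entries, and $J=O(\alpha^2)$. The number of labels is therefore $\alpha^{O(m)}=X^{O(\nu^d)}$. Since $X=(Q/\varepsilon)^{O(1)}$, Eq. (11) gives (3) and *proves statement (ii)*.

Finally, fix $t$. For $\alpha\ge\max\{C_d(1+t),t^2\}$ we have $\nu\le3$, and (3) is polynomial. The remaining couplings form a compact interval. The gap is positive there. It is also continuous in $g$, because $\xi_0$ is infinitesimally bounded relative to $N$. It therefore has a positive lower bound depending only on $t$ and $d$, and (2) is polynomial on this interval. This *proves statement (iii)*.

To conclude, sorting trajectories by their rounded phonon memory turns the twisted path integral into an algorithm for the mass with controlled relative error. Its cost is subexponential in $\alpha$ for all parameters when the inverse gap is polynomial. It is unconditionally quasi-polynomial for small polarons, and fully polynomial at any fixed adiabatic ratio. Two limitations remain. The constants in (ii), including the degree of the polynomial, are very large and have not been optimized, so no claim is made about practical speed. Also, the cost in (i) depends on $1/\Delta$, which is expected to be large near the self-trapping crossover for slow phonons in $d\ge2$. A bound polynomial in all the parameters at once is not established here.

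---

[1] T. Holstein, Ann. Phys. (N.Y.) **8**, 343 (1959).

[2] I. G. Lang and Yu. A. Firsov, Sov. Phys. JETP **16**, 1301 (1963).

[3] H. De Raedt and A. Lagendijk, Phys. Rev. B **27**, 6097 (1983).

[4] R. P. Feynman, Phys. Rev. **97**, 660 (1955).

[5] P. E. Kornilovitch and E. R. Pike, Phys. Rev. B **55**, R8634 (1997); cond-mat/9702226.

[6] P. E. Kornilovitch, Phys. Rev. Lett. **81**, 5382 (1998); Phys. Rev. B **60**, 3237 (1999).

[7] N. V. Prokof'ev and B. V. Svistunov, Phys. Rev. Lett. **81**, 2514 (1998); A. S. Mishchenko *et al.*, Phys. Rev. B **62**, 6317 (2000).

[8] J. Bonča, S. A. Trugman and I. Batistić, Phys. Rev. B **60**, 1633 (1999); A. Alvermann, H. Fehske and S. A. Trugman, arXiv:1001.2482.

[9] S. Bravyi and D. Gosset, arXiv:1609.00735; J. Jiang *et al.*, arXiv:2610.02167; S. Arunachalam *et al.*, arXiv:2610.02130.

[10] C. Mukherjee and S. R. S. Varadhan, Commun. Pure Appl. Math. **73**, 350 (2020); S. Polzer, arXiv:2612.31571.

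[11] H. Löwen, Phys. Rev. B **37**, 8661 (1988).

[12] G. A. Huber and S. Kim, Biophys. J. **70**, 97 (1996).

[13] D. Aristoff, arXiv:1609.05887.

[14] J. Misra and D. Gries, Sci. Comput. Program. **2**, 143 (1982).

[15] R. S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994).
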